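\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfu}{\mathbf{u}}
\newcommand{\bfv}{\mathbf{v}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\Tr}{{\rm Tr}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem*{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Scaled trace forms and PAC extensions via interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bary-Soroker and Kelmer proved that if a PAC extension of a field $K$
of characteristic $\neq 2$ has a separable extension of degree $n$,
then all non-degenerate $n$-dimensional quadratic forms over $K$ are
scaled trace forms. We give a short direct proof. It rests on one
partial fraction expansion and on the independence of $n$ square
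roots, and needs neither the computation of a Galois group nor an
irreducibility theorem of Hilbert type.
\end{abstract}
\maketitle

\section{Introduction and results}

A \textit{scaled trace form} over a field $K$ is a quadratic form
\[
z\mapsto \Tr_{F/K}(\alpha z^2),\qquad z\in F,
\]
where $F/K$ is a finite separable field extension and
$\alpha\in F^\times$. Such forms are non-degenerate, and one would like
to know over which fields there are no other non-degenerate forms.
Scharlau \cite{Scharlau1987} and Waterhouse \cite{Waterhouse1986}
settled the case of Hilbertian fields.

\begin{thm}[Scharlau--Waterhouse]
If $K$ is Hilbertian and ${\rm char}\,K\neq2$, then the non-degenerate
quadratic forms over $K$ are, up to isomorphism, exactly the scaled
trace forms.
\end{thm}

Bary-Soroker and Kelmer \cite{BSK} found a different sufficient
condition, which applies to many fields that are not Hilbertian. The
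purpose of this note is to give a simpler proof of their result.

\subsection*{PAC extensions}
Following Jarden and Razon \cite{JardenRazon1994}, we call a field
extension $M/K$ a \textbf{PAC extension} if it has the following
property.
\begin{itemize}
\item[$(*)$]
For every absolutely irreducible variety $V$ over $M$ of dimension
$r\geq1$ and every dominant separable rational map
$\pi\colon V\to\bbA^r$ over $M$, there is a point $v\in V(M)$ with
$\pi(v)\in K^r$.
\end{itemize}
In \cite{BSK} the definition is given in terms of plane curves: each
absolutely irreducible $h\in M[X,Y]$ with $\partial h/\partial Y\neq0$
is to have infinitely many zeros in $K\times M$. The two definitions are
equivalent by \cite[Lemma~1.3]{JardenRazon1994}; see also
\cite[Proposition~3.1]{BSPAC}. Taking $h=Y-X$ shows that $K$ is
infinite. We use nothing else from the theory of PAC extensions.

\begin{theorem}[{\cite[Theorem~4]{BSK}}]\label{thm:main}
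Let $M/K$ be a PAC extension with ${\rm char}\,K\neq2$, and suppose that
there is a separable field extension $E/M$ of degree $n$. If $Q$ is a
non-degenerate quadratic form of dimension $n$ over $K$, then $Q$ is
isomorphic to a scaled trace form.
\end{theorem}

This is the main theorem of \cite{BSK}. The results there on PAC fields,
and on prosolvable and prime-to-$p$ extensions of Hilbertian fields, are
derived from it.

\subsection*{Earlier work}
The only previous proof known to us is that of \cite{BSK}; see also
\cite{BSThesis}. It has three ingredients. A criterion quoted from
\cite{Scharlau1987,Waterhouse1986} reduces the problem to finding a
symmetric matrix $A$ for which $AD$ has a separable irreducible
characteristic polynomial, $D$ being a diagonal matrix of $Q$. An
induction, which specializes Galois groups, shows that for generic $A$
this polynomial has geometric Galois group $S_n$. Finally, $A$ is
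specialized by a several-variable form of the weak Hilbert
irreducibility theorem of \cite{BSDirichlet}, which is obtained from
$(*)$ by the field crossing argument.

We use none of the three. Instead we observe that a separable
irreducible polynomial yields $Q$ as soon as its values at $n$ fixed
points lie in prescribed square classes. Imposing this condition on the
characteristic polynomial of a generic element of $E$ amounts to
adjoining $n$ visibly independent square roots. So we may apply $(*)$
directly, to a variety given by $n$ explicit equations.

Two of the ideas involved are old. The identity in
Lemma~\ref{lem:trace} is classical in substance. It belongs to Hurwitz's
computation of the quadratic form of a rational function by partial
fractions (see \cite{KassWickelgren} for an account over general
fields), and to the theory of rank-one modifications of diagonal
matrices \cite{Golub1973,GuEisenstat1994}. Building the extension $E$
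into a variety and then applying $(*)$ is the idea behind the descent
theorem of Razon \cite{Razon2000} and behind \cite{BSDirichlet}. Our
contribution is to combine the two through the square-class equations
\eqref{eq:V} below.

\subsection*{Outline}
Section~\ref{sec:proof} contains the whole proof of
Theorem~\ref{thm:main}. Section~\ref{sec:hilb} shows that the first
lemma also gives the Scharlau--Waterhouse theorem in a few lines, and
relates our construction to the matrices of \cite{BSK}. Throughout,
${\rm char}\,K\neq2$. We write $M_s\subseteq\tilde M$ for a separable
and an algebraic closure of $M$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix distinct elements $a_1,\ldots,a_n\in K$ and put
\[
g(x)=\prod_{i=1}^n(x-a_i),\qquad g_i(x)=\frac{g(x)}{x-a_i}.
\]
Thus $g_j(a_i)\neq0$ if and only if $i=j$. For a tuple
$\bfb=(b_1,\ldots,b_n)$ in a field containing $K$, let
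\[
f_\bfb(x)=g(x)+\sum_{i=1}^n b_ig_i(x).
\]
This is the unique monic polynomial of degree $n$ satisfying
\begin{equation}\label{eq:values}
f_\bfb(a_i)=b_ig_i(a_i),\qquad i=1,\ldots,n.
\end{equation}
The first lemma produces a scaled trace form from $f_\bfb$.

\begin{lemma}\label{lem:trace}
Let $\bfb\in(K^\times)^n$, and assume that $f=f_\bfb$ is separable and
irreducible over $K$. Then $\langle b_1,\ldots,b_n\rangle$ is isomorphic
to a scaled trace form on $F=K(\xi)$, where $\xi$ is a root of $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:values}, no $a_i$ is a root of $f$. Hence we can define
nonzero elements of $F$ by
\[
\alpha=-\frac{g(\xi)}{f'(\xi)},\qquad e_i=\frac{b_i}{\xi-a_i}.
\]
Let $\xi_1,\ldots,\xi_n$ be the roots of $f$. As $\deg g_j<n$, we have
the partial fraction expansion
\[
\frac{g_j(x)}{f(x)}=\sum_{k=1}^n\frac{g_j(\xi_k)}{f'(\xi_k)(x-\xi_k)}.
\]
Evaluating it at $x=a_i$ and using \eqref{eq:values}, we get
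\[
\Tr_{F/K}(\alpha e_ie_j)
=b_ib_j\sum_{k=1}^n\frac{g_j(\xi_k)}{f'(\xi_k)(a_i-\xi_k)}
=b_ib_j\,\frac{g_j(a_i)}{f(a_i)}
=b_i\delta_{ij}.
\]
This Gram matrix is invertible, so $e_1,\ldots,e_n$ is a basis of $F/K$.
In this basis $\Tr_{F/K}(\alpha z^2)$ is the form
$\langle b_1,\ldots,b_n\rangle$.
\end{proof}

The second lemma makes $f_\bfb$ irreducible while changing the $b_i$
only by squares.

\begin{lemma}\label{lem:squares}
Let $M/K$ be a PAC extension, let $E/M$ be a separable extension of
degree $n$, and let $d_1,\ldots,d_n\in K^\times$. Then there are
$u_1,\ldots,u_n\in K^\times$ such that, for
$\bfb=(d_1u_1^2,\ldots,d_nu_n^2)$, the polynomial $f_\bfb$ is the
minimal polynomial over $M$ of a primitive element of $E/M$.
\end{lemma}

\begin{proof}
Let $w_1,\ldots,w_n$ be a basis of $E/M$, and let
$\sigma_1,\ldots,\sigma_n$ be the $M$-embeddings of $E$ into $M_s$. For
variables $\bfy=(y_1,\ldots,y_n)$ put
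\[
\ell_j(\bfy)=\sum_{k=1}^n\sigma_j(w_k)y_k,\qquad
P(\bfy,x)=\prod_{j=1}^n\bigl(x-\ell_j(\bfy)\bigr).
\]
The automorphisms of $M_s/M$ permute the $\ell_j$, so $P\in M[\bfy,x]$.
Since $E/M$ is separable, $\det(\sigma_j(w_k))\neq0$. Thus the $\ell_j$
are linearly independent, and $M_s[\bfy]=M_s[\ell_1,\ldots,\ell_n]$.

Put $c_i=d_ig_i(a_i)\in K^\times$. Define $V\subseteq\bbA^{2n}$ over
$M$, in the coordinates $(\bfy,\bft)$, by
\begin{equation}\label{eq:V}
c_it_i^2=P(\bfy,a_i),\qquad i=1,\ldots,n.
\end{equation}
By the uniqueness in \eqref{eq:values}, on $V$ we have
\begin{equation}\label{eq:identity}
\prod_{j=1}^n\bigl(x-\ell_j(\bfy)\bigr)=g(x)+\sum_{i=1}^n d_it_i^2g_i(x).
\end{equation}

\smallskip
\emph{$V$ is absolutely irreducible of dimension $n$.}
The $n^2$ linear polynomials $a_i-\ell_j$ are pairwise non-associate
primes of $\tilde M[\bfy]$. Hence no nonempty subproduct of the
polynomials $P(\bfy,a_i)/c_i$ is a square in $\tilde M(\bfy)$. By Kummer
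theory \cite[VI, \S8]{Lang}, their square roots generate an extension of
$\tilde M(\bfy)$ of degree $2^n$. In other words, the $2^n$-dimensional
algebra obtained from $\tilde M(\bfy)[\bft]$ by imposing \eqref{eq:V} is
a field. The coordinate ring of $V$ over $\tilde M$ is free of rank
$2^n$ over $\tilde M[\bfy]$, so it embeds in this field. It is therefore
a domain of dimension $n$.

\smallskip
\emph{The projection $\bft\colon V\to\bbA^n$ is dominant and separable.}
In the function field $M_s(V)=M_s(\ell_1,\ldots,\ell_n,\bft)$, the
$\ell_j$ are distinct. By \eqref{eq:identity} they are the roots of a
polynomial with coefficients in $M(\bft)$, which is thus separable. So
$M_s(V)$, and with it the subfield $M(V)$, is separable algebraic over
$M(\bft)$. As $\dim V=n$, it follows that $\bft$ is a separating
transcendence basis of $M(V)/M$.

\smallskip
Now apply $(*)$ to this projection on the nonempty open subvariety of
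$V$, defined over $M$, where
$t_1\cdots t_n\prod_{j\neq k}(\ell_j-\ell_k)\neq0$. We obtain a point
$(\bfv,\bfu)\in M^n\times(K^\times)^n$ of $V$ for which the
$\ell_j(\bfv)$ are distinct. These are the conjugates of
$\theta=\sum_kv_kw_k\in E$. Hence $E=M(\theta)$, and the minimal
polynomial of $\theta$ over $M$ is $\prod_j(x-\ell_j(\bfv))$. By
\eqref{eq:identity}, it equals $f_\bfb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $Q\cong\langle d_1,\ldots,d_n\rangle$ with $d_i\in K^\times$, and
take $b_i=d_iu_i^2$ from Lemma~\ref{lem:squares}. The polynomial
$f_\bfb\in K[x]$ is separable and irreducible over $M$, hence over $K$.
By Lemma~\ref{lem:trace}, $Q\cong\langle b_1,\ldots,b_n\rangle$ is
isomorphic to a scaled trace form.
\end{proof}

\begin{remark}
The field $F=K[x]/(f_\bfb)$ that carries the form satisfies
$F\otimes_KM\cong E$.
\end{remark}

\section{Hilbertian fields}\label{sec:hilb}

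Over a Hilbertian field, a specialization in one variable takes the
place of Lemma~\ref{lem:squares}. We keep the notation $g$, $g_i$,
$f_\bfb$.

\begin{proof}[Proof of the Scharlau--Waterhouse theorem]
Let $Q=\langle d_1,\ldots,d_n\rangle$ with $d_i\in K^\times$, and put
$h=\sum_id_ig_i$. No $a_i$ is a root of $h$, so $g$ and $h$ are coprime,
and $g+Th$ is irreducible over $K(T)$ by Gauss' lemma. Its discriminant
is a polynomial in $T$ that does not vanish at $T=0$. Since $K$ is
Hilbertian, there is $t\in K^\times$ for which
$g+th=f_{(td_1,\ldots,td_n)}$ is separable and irreducible over $K$.
Lemma~\ref{lem:trace} gives $tQ\cong\Tr_{F/K}(\alpha z^2)$, whence
$Q\cong\Tr_{F/K}(t^{-1}\alpha z^2)$.
\end{proof}

\subsection{A remark}
Let $D={\rm diag}(d_1,\ldots,d_n)$, view $\bfu$ as a column, and set
\[
A={\rm diag}(a_1/d_1,\ldots,a_n/d_n)-\bfu\bfu^{\mathsf T}.
\]
The formula for the determinant of a rank-one modification gives
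\[
\det(xI-AD)=g(x)\Bigl(1+\sum_{i=1}^n\frac{d_iu_i^2}{x-a_i}\Bigr)
=f_{(d_1u_1^2,\ldots,d_nu_n^2)}(x).
\]
Thus, in the language of \cite{BSK}, we have replaced the generic
symmetric matrix by an $n$-parameter family. On this family the
characteristic polynomial determines each parameter up to sign, and this
is why Kummer theory suffices.

\end{document}
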